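\documentclass[reqno]{amsart}
\usepackage{amssymb, latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\p}{\varphi}
\newcommand{\ud}{\mathbb D}
\newcommand{\uc}{\mathbb T}

\begin{document}

\title[An Elementary Proof of the Basor--Retsek Theorem]{An Elementary Proof of the Basor--Retsek Theorem on Extremal Non-compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Basor and Retsek used the zeros of hypergeometric functions to decide which linear fractional maps induce composition operators on the Hardy space with norm equal to essential norm. We give a short, self-contained proof of their theorem. Sufficiency comes from the Cauchy--Schwarz inequality, and necessity from a single weak limit. The proof uses no special functions, eigenvalue equation, or counting function, and it treats real and complex coefficients together.
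\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Write $\ud$ for the open unit disk, $\uc$ for its boundary, and $m$ for normalized arc length on $\uc$. A function $f(z)=\sum a_nz^n$ on $\ud$ belongs to the Hardy space $H^2$ when
\[
\|f\|^2=\sum_{n=0}^\infty |a_n|^2<\infty .
\]
If $f$ is also continuous on $\overline\ud$, then $\|f\|^2=\int_\uc|f|^2\,dm$. The reproducing kernels $K_w(z)=1/(1-\bar wz)$, $w\in\ud$, satisfy $\langle f,K_w\rangle=f(w)$.

Every analytic $\p:\ud\to\ud$ induces a bounded operator $C_\p f=f\circ\p$ on $H^2$ (see \cite{CoM}), and the reproducing property gives
\[
C_\p^*K_w=K_{\p(w)}.
\]
The essential norm $\|C_\p\|_e$ is the distance from $C_\p$ to the compact operators. It never exceeds $\|C_\p\|$, and when the two agree $C_\p$ is called \emph{extremally non-compact}.

Basor and Retsek \cite{BaR} found all linear fractional symbols with this property. (Linear fractional maps are always non-constant here.) After rotations, the case of substance is that of a map which fixes $1$ and is neither affine nor an automorphism. Their main theorem says that such a map induces an extremally non-compact operator exactly when its pole lies on the ray $(-\infty,-1)$.

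We reprove this as Theorem \ref{T:main}. The main observation is that if the pole is at $-d$ and $C_\p$ is extremally non-compact, then $1/(1+d)$ is the squared length of a vector in $H^2$. The next section recalls the earlier approach and the sources of ours.

\section{Background}\label{S:back}

The norm of $C_\p$ was computed by Nordgren \cite{Nor} for inner $\p$ and by Cowen \cite{Cow} for affine $\p$, while Shapiro \cite{Sha} expressed the essential norm of every $C_\p$ through the Nevanlinna counting function.

For general linear fractional symbols, Hammond \cite{Ham1} used Cowen's adjoint formula to derive a functional equation for the eigenvectors of $C_\p^*C_\p$. By iterating it, Bourdon, Fry, Hammond and Spofford \cite{BFHS} reduced the inequality $\|C_\p\|>\|C_\p\|_e$ to the solvability of a power series equation, which they analyzed for certain maps with real coefficients. Basor and Retsek recognized the series as hypergeometric. They then produced the required zero from Gauss's asymptotic formula when the pole is real, and from Pfaff's transformation and a connection formula at infinity when it is not. Hammond pursued the hypergeometric method further in \cite{Ham2}. That method also determines $\|C_\p\|$ when it exceeds $\|C_\p\|_e$, which ours does not.

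We assume none of these results, but we borrow several ideas. Lemma \ref{L:circle} is not new: it belongs to a family of inequalities going back to Gabriel \cite{Gab}, it is equivalent to a special case of Cowen's norm formula, and the proof we give is the classical estimate for Euler means (see Hardy \cite{Har}). The essential norm in Proposition \ref{P:bounds} is a known case of Shapiro's formula. Jury \cite{Jur} and Elliott and Jury \cite{ElJ} express norm bounds for composition operators as the positivity of a kernel, as we do in \eqref{E:gram}. Taking a weak limit of kernel vectors at a boundary point is the device in Sarason's proof of the Julia--Carath\'eodory theorem \cite{Sar}. What appears to be new is Proposition \ref{P:key}, which applies this device to the operator $\p'(1)^{-1}I-C_\p C_\p^*$.

We shall use two standard facts about a bounded operator $T$ on a Hilbert space.
\begin{itemize}
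\item[(a)] If $N$ is a closed subspace of finite codimension, then $\|T\|_e\le\|T|_N\|$. Indeed, $T-TP$ has finite rank, where $P$ is the orthogonal projection onto $N$.
\item[(b)] If unit vectors $u_j$ tend weakly to $0$, then $\|T\|_e\ge\limsup\|T^*u_j\|$. Indeed, $\|L^*u_j\|\to0$ for every compact $L$.
\end{itemize}

\section{Tangent Circles}\label{S:circles}

Throughout this section $\p$ is a linear fractional self-map of $\ud$ with $\p(1)=1$, and $q=\p'(1)$. Being bounded on $\ud$, the map $\p$ has no pole in $\overline\ud$. Its image is a subdisk of $\ud$ with $1$ on its boundary, so
\[
\p(\ud)=\{w:|w-(1-s)|<s\}\quad\text{for some } 0<s\le1,
\]
with $s=1$ precisely for automorphisms. Since $\p$ is conformal at $1$ and preserves the inward normal direction there, $q>0$. Taylor's formula now gives
\begin{equation}\label{E:taylor}
1-|\p(r)|^2=2q(1-r)+O\bigl((1-r)^2\bigr)\qquad(r\to1^-).
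\end{equation}

If $\p$ is not affine, it has a finite pole $-d$ with $|d|>1$, and $1-\p$ is a constant multiple of $(1-z)/(z+d)$. The derivative at $1$ determines the constant:
\begin{equation}\label{E:form}
\p(z)=1-\frac{q(1+d)(1-z)}{z+d}=\frac{(1+q+qd)z+(d-q-qd)}{z+d}\,.
\end{equation}
This is the normal form used in \cite{BaR}. From its first expression we read off
\begin{equation}\label{E:identities}
\p'(z)=q\left(\frac{1+d}{z+d}\right)^2
\qquad\text{and}\qquad
\frac1{q(1-z)}-\frac1{1-\p(z)}=\frac1{q(1+d)}\,.
\end{equation}
Each of these identities will account for one direction of the theorem.

\begin{lemma}\label{L:circle}
For every polynomial $f$,
\[
\int_\uc|f\circ\p|^2\,|\p'|\,dm\le\|f\|^2 .
\]
\end{lemma}

\begin{proof}
Put $\ell(z)=sz+1-s$. Both $\p$ and $\ell$ map $\uc$ bijectively onto the same circle, so a change of variable shows that the integral equals $s\|f\circ\ell\|^2$.

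Write $\ell(z)^n=\sum_kp_{nk}z^k$. The coefficients $p_{nk}$ are nonnegative. We have $\sum_kp_{nk}=1$ because $\ell(1)=1$, and $\sum_np_{nk}=1/s$ because $\sum_n\ell(z)^n=1/(s(1-z))$. For $f=\sum a_nz^n$, the Cauchy--Schwarz inequality therefore yields
\[
s\|f\circ\ell\|^2=s\sum_k\Bigl|\sum_np_{nk}a_n\Bigr|^2\le\sum_k\sum_np_{nk}|a_n|^2=\|f\|^2 .\qedhere
\]
\end{proof}

\begin{proposition}\label{P:bounds}
We have
\begin{equation}\label{E:bounds}
\frac1q\le\|C_\p\|_e^2\le\|C_\p\|^2\le\max_\uc\frac1{|\p'|}\,.
\end{equation}
If $\p$ is not an automorphism, then $\|C_\p\|_e^2=1/q$.
\end{proposition}

\begin{proof}
The unit vectors $K_r/\|K_r\|$ tend weakly to $0$ as $r\to1^-$, as one sees by pairing them with polynomials. By (b) and \eqref{E:taylor},
\[
\|C_\p\|_e^2\ge\lim_{r\to1^-}\frac{\|K_{\p(r)}\|^2}{\|K_r\|^2}=\lim_{r\to1^-}\frac{1-r^2}{1-|\p(r)|^2}=\frac1q\,.
\]

For $n\ge0$ let $M_n=\max_\uc|\p|^{2n}/|\p'|$. If $f$ is a polynomial, Lemma \ref{L:circle} gives
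\[
\|C_\p(z^nf)\|^2=\int_\uc|\p|^{2n}\,|f\circ\p|^2\,dm\le M_n\|f\|^2=M_n\|z^nf\|^2 .
\]
Thus the restriction of $C_\p$ to $z^nH^2$ has norm at most $\sqrt{M_n}$. The case $n=0$ completes \eqref{E:bounds}, and (a) shows that $\|C_\p\|_e^2\le M_n$ for all $n$.

If $\p$ is not an automorphism, then $|\p|<1$ on $\uc\setminus\{1\}$, so $|\p|^{2n}\to0$ uniformly off each open arc about $1$. Since $1/|\p'|$ is continuous on $\uc$, it follows that $M_n\to1/|\p'(1)|=1/q$.
\end{proof}

\section{Extremal Non-compactness}\label{S:noncpt}

It remains to see what the bound $\|C_\p\|^2\le1/q$ forces upon $d$.

\begin{proposition}\label{P:key}
Let $\p$ be a self-map of $\ud$ of the form \eqref{E:form}, with $q>0$ and $|d|>1$. If $\|C_\p\|^2\le1/q$, then $d>1$.
\end{proposition}

\begin{proof}
By hypothesis the operator $A=q^{-1}I-C_\p C_\p^*$ is positive. For $0<r<1$ set $x_r=A^{1/2}K_r$. Then, for $0<r,t<1$,
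\begin{equation}\label{E:gram}
\langle x_r,x_t\rangle=\langle AK_r,K_t\rangle=\frac1{q(1-rt)}-\frac1{1-\overline{\p(r)}\p(t)}\,.
\end{equation}
When $t=r\to1^-$, each of the two fractions is $1/(2q(1-r))+O(1)$, the second by \eqref{E:taylor}. Hence $\|x_r\|$ stays bounded, and there is a sequence $r_j\to1^-$ along which $x_{r_j}$ converges weakly to some $x\in H^2$.

Fix $t$, put $r=r_j$ in \eqref{E:gram}, and let $j\to\infty$. By \eqref{E:identities},
\begin{equation}\label{E:limit}
\langle x,x_t\rangle=\frac1{q(1-t)}-\frac1{1-\p(t)}=\frac1{q(1+d)}\,.
\end{equation}
Now put $t=r_j$ and let $j\to\infty$ once more:
\[
\|x\|^2=\frac1{q(1+d)}\,.
\]
So $1+d$ is a positive real number. Since $|d|>1$, this means that $d>1$.
\end{proof}

The theorem of Basor and Retsek follows at once.

\begin{theorem}\label{T:main}
Let $\p$ be a linear fractional self-map of $\ud$ that fixes $1$ and is neither affine nor an automorphism, written as
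\[
\p(z)=\frac{(1+q+qd)z+(d-q-qd)}{z+d}\,.
\]
Then $\|C_\p\|=\|C_\p\|_e$ if and only if $d>1$.
\end{theorem}

\begin{proof}
If $d>1$, then $|z+d|\le1+d$ on $\uc$, so $|\p'|\ge q$ there by \eqref{E:identities}. Equality then holds throughout \eqref{E:bounds}. Conversely, if $\|C_\p\|=\|C_\p\|_e$, then $\|C_\p\|^2=1/q$ by Proposition \ref{P:bounds}, and $d>1$ by Proposition \ref{P:key}.
\end{proof}

The complete classification in \cite{BaR}, including affine maps and automorphisms, can now be summarized in one condition.

\begin{corollary}\label{C:all}
Let $\p$ be any linear fractional self-map of $\ud$. Then $\|C_\p\|=\|C_\p\|_e$ if and only if the minimum of $|\p'|$ over $\uc$ is attained at some point $\zeta$ with $|\p(\zeta)|=1$.
\end{corollary}

\begin{proof}
Rotations induce unitary operators, so composing $\p$ with rotations on either side affects neither condition. If such a $\zeta$ exists, we may assume that $\zeta=\p(\zeta)=1$, and then equality holds throughout \eqref{E:bounds}.

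Conversely, suppose that $\|C_\p\|=\|C_\p\|_e$. Then $\max_\uc|\p|=1$, for otherwise $\sum\|\p^n\|^2<\infty$ and the nonzero operator $C_\p$ would be compact. We may thus assume that $\p(1)=1$. If $\p$ is an automorphism, then $|\p|=1$ on all of $\uc$, and if $\p$ is affine, then $|\p'|$ is constant. In either case a suitable $\zeta$ exists. In the remaining case $d>1$ by Theorem \ref{T:main}, and $\zeta=1$ serves.
\end{proof}

\section{Other Symbols}\label{S:other}

The proof of Proposition \ref{P:key} used the linear fractional form of $\p$ only in the last equality of \eqref{E:limit}. Without it we still get a restriction on the second derivative.

\begin{proposition}\label{P:general}
Let $\p$ be an analytic self-map of $\ud$ that extends analytically to a neighborhood of $1$, with $\p(1)=1$ and $q=\p'(1)>0$. If $\|C_\p\|^2\le1/q$, then either $\p''(1)$ is a negative real number or $\p(z)=qz+1-q$.
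\end{proposition}

\begin{proof}
The expansion \eqref{E:taylor} still holds, so we may construct $x$ as before, and the first equality in \eqref{E:limit} remains valid. Letting $t=r_j\to1^-$ there and using Taylor's formula, we find
\[
\|x\|^2=\lim_{t\to1^-}\left(\frac1{q(1-t)}-\frac1{1-\p(t)}\right)=-\frac{\p''(1)}{2q^2}\,.
\]
If $x\ne0$, then $\p''(1)<0$. If $x=0$, that same equality gives $1-\p(t)=q(1-t)$ for $0<t<1$, and hence on all of $\ud$.
\end{proof}

We close with two examples from \cite{BaR}, both of which map $\ud$ onto the disk of radius $1/4$ about $3/4$. For $\p(z)=(3z+5)/(2z+6)$ we have $q=1/8$ and $d=3$, so \eqref{E:bounds} gives $\|C_\p\|^2=\|C_\p\|_e^2=8$. For $\p(z)=2/(3-z)$ we have $q=1/2$ and $d=-3$. Extremal non-compactness would produce a vector with $\|x\|^2=-1$, and therefore $\|C_\p\|^2>\|C_\p\|_e^2=2$.

\begin{thebibliography}{99}

\bibitem{BaR} E. L. Basor and D. Q. Retsek, \emph{Extremal non-compactness of composition operators with linear fractional symbol}, J. Math. Anal. Appl. \textbf{322} (2006), 749--763; arXiv:math/0507518.

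\bibitem{BFHS} P. S. Bourdon, E. E. Fry, C. Hammond and C. H. Spofford, \emph{Norms of linear-fractional composition operators}, Trans. Amer. Math. Soc. \textbf{356} (2004), 2459--2480.

\bibitem{Cow} C. C. Cowen, \emph{Linear fractional composition operators on $H^2$}, Integral Equations Operator Theory \textbf{11} (1988), 151--160.

\bibitem{CoM} C. C. Cowen and B. D. MacCluer, \emph{Composition Operators on Spaces of Analytic Functions}, CRC Press, Boca Raton, 1995.

\bibitem{ElJ} S. Elliott and M. T. Jury, \emph{Composition operators on Hardy spaces of a half-plane}, Bull. Lond. Math. Soc. \textbf{44} (2012), 489--495; arXiv:0907.0350.

\bibitem{Gab} R. M. Gabriel, \emph{Some results concerning the integrals of moduli of regular functions along certain curves}, Proc. London Math. Soc. (2) \textbf{28} (1928), 121--127.

\bibitem{Ham1} C. Hammond, \emph{On the norm of a composition operator with linear fractional symbol}, Acta Sci. Math. (Szeged) \textbf{69} (2003), 813--829.

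\bibitem{Ham2} C. Hammond, \emph{Zeros of hypergeometric functions and the norm of a composition operator}, Comput. Methods Funct. Theory \textbf{6} (2006), 37--50.

\bibitem{Har} G. H. Hardy, \emph{An inequality for Hausdorff means}, J. London Math. Soc. \textbf{18} (1943), 46--50.

\bibitem{Jur} M. T. Jury, \emph{Reproducing kernels, de Branges--Rovnyak spaces, and norms of weighted composition operators}, Proc. Amer. Math. Soc. \textbf{135} (2007), 3669--3675.

\bibitem{Nor} E. A. Nordgren, \emph{Composition operators}, Canad. J. Math. \textbf{20} (1968), 442--449.

\bibitem{Sar} D. Sarason, \emph{Angular derivatives via Hilbert space}, Complex Variables Theory Appl. \textbf{10} (1988), 1--10.

\bibitem{Sha} J. H. Shapiro, \emph{The essential norm of a composition operator}, Ann. of Math. (2) \textbf{125} (1987), 375--404.

\end{thebibliography}

\end{document}
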